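\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,textcomp}
\usepackage[matrix,arrow]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem*{auxiliarytheorem*}{Auxiliary Theorem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oB}{\overline{B}}
\newcommand{\oR}{\overline{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\title{K-stable blow ups of Fano manifolds along base loci of pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{We work over $\mathbb{C}$.}

\begin{document}

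\begin{abstract}
Let $V$ be a K-semistable Fano manifold of dimension at least three. We prove that the blow up of $V$ along the smooth base locus of a pencil of divisors equivalent to $-\mu K_V$ is K-stable whenever $\frac12\leqslant\mu<1$. We also prove K-stability for all smooth complete intersections in $\PP^1\times\PP^N$ of dimension at least three that dominate $\PP^1$ and have anticanonical class $\cO(1,1)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The valuative criterion \cite{Fujita,Li} and Abban--Zhuang theory \cite{AZ} have made it possible to decide K-stability for most smooth Fano threefolds, one family at a time \cite{Book}. Many of these families come from a single construction that makes sense in every dimension. This suggests the following problem.

\begin{problem*}
When is the blow up of a Fano manifold along the base locus of a pencil K-stable?
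\end{problem*}

We first fix notation. For a Fano manifold $X$ of dimension $n$ and a divisorial valuation $v$ on it, let $A_X(v)$ be the log discrepancy, and put
$$
S_X(v)=\frac{1}{(-K_X)^n}\int_0^\infty\mathrm{vol}\big(-K_X;v\geqslant t\big)dt,\qquad \beta(v)=A_X(v)-S_X(v).
$$
By \cite{Fujita,Li}, K-stability means that $\beta(v)>0$ for all $v$, and K-semistability means that $\beta(v)\geqslant0$ for all $v$. A K-stable Fano manifold has a K\"ahler--Einstein metric \cite{CDS,Tian}.

Cheltsov, Denisova and Fujita \cite{CDF} showed that the smooth members of the families \textnumero2.1, \textnumero2.2, \textnumero2.3, \textnumero2.4, \textnumero2.6, \textnumero2.7 are K-stable. They obtained the same for the family \textnumero2.5 under a condition on the singularities of the fibers of its del Pezzo fibration. Five of these seven families consist of blow ups of a threefold $V$ along the intersection of two divisors equivalent to $-\mu K_V$:
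\begin{center}
\renewcommand\arraystretch{1.4}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
Family & \textnumero2.1 & \textnumero2.3 & \textnumero2.4 & \textnumero2.5 & \textnumero2.7\\
\hline
$V$ & $V_1$ & $V_2$ & $\PP^3$ & $V_3$ & quadric\\
\hline
$\mu$ & $\frac12$ & $\frac12$ & $\frac34$ & $\frac12$ & $\frac23$\\
\hline
\end{tabular}
\end{center}
Here $V_d$ is a del Pezzo threefold of degree $d$. The proofs in \cite{CDF} rest on explicit Zariski decompositions. We show that the result depends only on the K-semistability of $V$ and the inequality $\mu\geqslant\frac12$, and that it holds in every dimension $n\geqslant 3$.

\begin{maintheorem*}
Let $V$ be a K-semistable Fano manifold of dimension $n\geqslant3$. Let $S_1$ and $S_2$ be effective divisors such that $S_1\sim S_2\sim_{\mathbb{Q}}-\mu K_V$ with $\frac12\leqslant\mu<1$. Suppose that the scheme $S_1\cap S_2$ is smooth of codimension two. Then the blow up of $V$ along $S_1\cap S_2$ is a K-stable Fano manifold.
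\end{maintheorem*}

Nothing is assumed about the Picard rank or the degree of $V$, or about the singular members of the pencil. For complete intersections, we do not need to know that the variety being blown up is K-semistable.

\begin{auxiliarytheorem*}
Let $X\subset\PP^1\times\PP^N$ be a smooth complete intersection of dimension $n\geqslant3$ of divisors of degrees $(1,d_0),(0,d_1),\ldots,(0,d_k)$, where all $d_i$ are positive. Put $r=N+1-\sum d_i$, so that $-K_X\sim\cO_X(1,r)$. If $r=1$, then $X$ is K-stable. The same holds if $r\geqslant2$ and $d_i\geqslant2r$ for every $i$.
\end{auxiliarytheorem*}

The closest results in arbitrary dimension that we know concern Picard rank one. Smooth complete intersections of index one are K-stable if their dimension is at least ten times their codimension \cite{Zhuang}, or if they are hypersurfaces in quadrics \cite{Hu}. General Fano complete intersections are treated in \cite{CDG}.

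Our results have the following limits. The families \textnumero2.2 and \textnumero2.6 are not blow ups, and we add nothing to \cite{CDF} for them. Main Theorem fails for $n=2$: the sextic del Pezzo surface is obtained from $\PP^1\times\PP^1$ with $\mu=\frac12$. Some lower bound on $\mu$ is needed, because the blow up of $\PP^n$ along a linear subspace of codimension two is not K-stable. We do not know whether $\frac12$ is the best bound.

The proof starts as in \cite[Lemma~2.1]{CDF}, by applying the method of \cite{AZ} to a member $F$ of the pencil. However, $F$ may be K-unstable, so a bound for $\delta(F)$ cannot finish the argument. Instead, we take a special destabilizing valuation \cite{LiXu} and extend it to $\Aff^1\times V$ by giving weights to the equations of $X$. This is always possible with large weights. The main step shows that the weights can be lowered to an explicit level, at which the K-semistability of $V$ gives a contradiction. To lower them, we construct derivations of negative degree on the degeneration. The idea that such derivations force a cone structure is taken from \cite{Wahl}.

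The paper is organized as follows. In Section~\ref{section:pencils}, we state a result that contains both theorems, and we study the members of the pencil. In Section~\ref{section:degenerations}, we extend a destabilizing valuation. Section~\ref{section:fields} contains the main step, and Section~\ref{section:proof} completes the proof. In Section~\ref{section:families}, we return to the families above. We use \cite{KM} for the minimal model program and inversion of adjunction.

\section{Pencils and their members}
\label{section:pencils}

Fix $n\geqslant3$ and $k\geqslant0$. Let $V$ be a K-semistable Fano manifold of dimension $N=n+k$, and let $H$ be an ample Cartier divisor such that
$$
-K_V\sim\iota H,\qquad \iota=r+d_0+\cdots+d_k,\qquad 1\leqslant r\leqslant d_i\ \text{ for all } i,
$$
where $r,d_0,\ldots,d_k$ are integers. Take $f_i\in H^0(V,d_iH)$ for $1\leqslant i\leqslant k$, and $f,f'\in H^0(V,d_0H)$. Suppose that the schemes
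$$
Y=\{f_1=\cdots=f_k=0\},\qquad C=Y\cap\{f=f'=0\}
$$
are smooth of dimensions $n$ and $n-2$. If $k=0$, then $Y=V$. We have a diagram
$$
\xymatrix{&X\ar[ld]_{\pi}\ar[rd]^{\phi}&\\ Y\ar@{-->}[rr]&&\PP^1}
$$
where $\pi$ is the blow up of $C$ and $\phi$ is given by $f$ and $f'$. Let $E$ be the exceptional divisor and let $F$ be a fiber of $\phi$. All pull-backs of $H$ are denoted by $H$. Then
$$
-K_X\sim rH+F,\qquad E\sim d_0H-F.
$$
Since $X\subset\PP^1\times V$, it is a Fano manifold. Put
$$
\theta=\frac{r}{d_0}\in(0,1],\qquad
\kappa=\frac rn\Bigg(\frac{(N+1)(k+1)}{\iota}-\sum_{i=0}^k\frac1{d_i}\Bigg).
$$

\begin{theorem}
\label{theorem:general}
If $\kappa\leqslant\frac{n-1}{2n}$, then $X$ is K-stable.
\end{theorem}

This implies Main Theorem. Indeed, $\mathrm{Pic}(V)$ has no torsion, so we are in the situation above with $k=0$ and $\mu=\frac1{1+\theta}$. Then $\kappa=\frac{\theta(n-\theta)}{n(1+\theta)}$, and
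$$
\frac{n-1}{2n}-\kappa=\frac{(1-\theta)(n-1-2\theta)}{2n(1+\theta)}\geqslant0.
$$
It also implies Auxiliary Theorem. There $V=\PP^N$, and the smoothness of $X$ gives the smoothness of $Y$ and $C$ by the Jacobian criterion. We have $\iota=N+1$ and $\sum(d_i-1)=n-r$. Each $d_i$ is either equal to $1$ or at least $2r$, so
$$
\kappa=\frac1n\sum_{i=0}^k\frac{r}{d_i}(d_i-1)\leqslant\frac{n-r}{2n}\leqslant\frac{n-1}{2n}.
$$

We turn to the proof of Theorem~\ref{theorem:general}. Every fiber $F$ is isomorphic to a complete intersection in $V$, and it is smooth along the ample divisor $E\cap F\cong C$. So $F$ has isolated singularities, it is normal and irreducible, and $-K_F\sim rH$. The ring $\bigoplus_mH^0(V,mH)$ is Gorenstein. Hence the section rings of $Y$ and $F$ are its quotients by their equations, which form regular sequences.

The next lemma follows the argument used by Ishii for threefolds \cite{Ishii}.

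\begin{lemma}
\label{lemma:cone}
Suppose that the singularities of $F$ are not canonical. Then $r=1$ and
$$
\bigoplus_mH^0(F,mH)\cong\CC[x_0,x_1,\ldots,x_n]/(g),
$$
where $\deg x_0=1$, and $g\in\CC[x_1,\ldots,x_n]$ is a quasi-homogeneous polynomial with an isolated singularity such that $\deg g=\deg x_1+\cdots+\deg x_n$.
\end{lemma}

\begin{proof}
Let $F'\to F$ be the canonical modification \cite{BCHM}. Thus $F'$ has canonical singularities and $K_{F'}$ is ample over $F$. Write $K_{F'}+\Delta\sim-rH$ for the crepant pull-back of $K_F$. By the negativity lemma, $\Delta$ is a nonzero effective integral divisor whose support is the exceptional locus. This locus lies over a finite set, so $\Delta$ is negative on every curve in its support.

The divisor $\Delta$ is positive on some curve, and it is non-positive on the part of the Mori cone where $K_{F'}\geqslant0$. So it is positive on a $K_{F'}$-negative extremal ray. Let $\psi\colon F'\to T$ be the contraction of this ray. No contracted curve $\ell$ lies in $\mathrm{Supp}(\Delta)$. Hence the fibers of $\psi$ have dimension at most one, and
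$$
-K_{F'}\cdot\ell=rH\cdot\ell+\Delta\cdot\ell>1.
$$
If $\psi$ is birational, then $R^1\psi_*\cO_{F'}=R^1\psi_*\omega_{F'}=0$. So $\ell\cong\PP^1$, and $\omega_{F'}\otimes\cO_\ell$ modulo torsion has degree at least $-1$. Since $K_{F'}$ is Cartier at a general point of $\ell$, this gives $K_{F'}\cdot\ell\geqslant-1$, which is impossible.

Therefore a general fiber $\ell$ of $\psi$ is a smooth rational curve in the smooth locus of $F'$, and $r=H\cdot\ell=\Delta\cdot\ell=1$. An equidimensional projective morphism of normal varieties with a relatively ample line bundle and general fiber $(\PP^1,\cO(1))$ is a $\PP^1$-bundle \cite[Proposition~4.10]{AD}. So $\psi$ is a $\PP^1$-bundle, and $\Delta$ is a section on which $H$ is trivial.

The variety $T\cong\Delta$ is smooth, because $F$ has isolated singularities. We have $K_T\sim0$, and the line bundle $L=\cO(-\Delta)|_\Delta$ is ample. The extension $0\to L\to\psi_*\cO(H)\to\cO_T\to0$ splits by Kodaira vanishing. Hence the section ring of $F$ is obtained from $\bigoplus_mH^0(T,L^m)$ by adjoining a variable $x_0$ of degree one. The embedding dimension of $F$ at the vertex is $n$, since $X$ is smooth. So $\bigoplus_mH^0(T,L^m)\cong\CC[x_1,\ldots,x_n]/(g)$, and $K_T\sim0$ gives the degree of $g$.
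\end{proof}

Let $v$ be a divisorial valuation on $X$ whose center meets $F$. We may assume that $\pi(F)$ is cut out by $f$. Let $\tau$ be the coordinate on $\Aff^1$, and put
$$
M=\Aff^1\times V,\qquad R=\CC[\tau]\otimes\bigoplus_mH^0(V,mH),\qquad f_0=f+\tau f'.
$$
Then $X^\circ=\{f_0=\cdots=f_k=0\}\subset M$ is the complement of one fiber in $X$, and $F$ is given in it by $\tau=0$. Moreover,
$$
B=R/(f_0,\ldots,f_k)=\bigoplus_mH^0(X^\circ,mH),
$$
and $B/(\tau)$ is the section ring of $F$. For a nonzero $\bar s\in H^0(F,mH)$, let $\bar v(\bar s)$ be the largest value of $v$ on the lifts of $\bar s$ to $B_m$. This defines a multiplicative filtration, which is linearly bounded by Izumi's inequality. So the limit
$$
\sigma(v)=\lim_{m\to\infty}\ \max_{\{\bar s_j\}}\ \frac{\sum_j\bar v(\bar s_j)}{m\,h^0(F,mH)}
$$
exists, where the maximum is taken over all bases of $H^0(F,mH)$; see \cite[\S2]{BJ}.

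\begin{corollary}
\label{corollary:lc}
The pair $(X,E+F)$ is log canonical. If $A_X(v)=v(E)+v(F)$, then
\begin{enumerate}
\item either $r\sigma(v)\leqslant\frac1nv(E)$,
\item or $v(E)=0$ and $r\sigma(v)\leqslant\frac{n-1}{n^2}v(F)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Away from $\mathrm{Sing}(F)$, the divisor $E+F$ has simple normal crossings. Its log canonical places there are monomial with respect to $E$ and $F$, so they satisfy $v(s)\leqslant v(E)\ord_C(s|_F)$. Since $C\sim d_0H$ on $F$, we get $\sigma(v)\leqslant\frac{v(E)}{nd_0}$, which gives (1). At a canonical singular point of $F$, the pair is plt by inversion of adjunction.

It remains to consider the vertex of a cone from Lemma~\ref{lemma:cone}. There $x_1,\ldots,x_n$ lift to local coordinates on $X$ in which $F=\{g=0\}$. On the corresponding weighted blow up, viewed as an orbifold, the exceptional divisor and the strict transform of $F$ have simple normal crossings, and both have log discrepancy zero for $(X,F)$. So the pair is log canonical, and a log canonical place $v$ is monomial with respect to these two divisors.

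Let $\alpha$ be the weight of the exceptional divisor. Then $v(F)\geqslant\alpha\deg g\geqslant n\alpha$, and $v(s)$ is at most $\alpha$ times the weighted order of $s|_F$ at the vertex. Hence $\sigma(v)\leqslant\frac{n-1}{n}\alpha$, which gives (2).
\end{proof}

\begin{lemma}
\label{lemma:S}
There are numbers $b>0$ and $0<c<1$, depending only on $n$ and $\theta$, such that $b+\frac{n-1}{2n}c\leqslant1$ and
$$
S_X(v)\leqslant b\,v(F)+c\,r\sigma(v)+(1-c)v(E).
$$
\end{lemma}

\begin{proof}
Choose a basis of $H^0(X,-mK_X)$ that is compatible with both $v$ and $\ord_F$, see \cite[Lemma~3.1]{AZ}. The mean value of $\frac1mv$ on this basis tends to $S_X(v)$. Consider the basis elements that vanish along $F$ to order exactly $j$. If $j\leqslant m$, remove $jF$ from them. What is left restricts to a basis of $H^0(F,rmH)$. If $j>m$, then
$$
-mK_X-jF\sim(j-m)E+\big(rm-d_0(j-m)\big)H,
$$
and $(j-m)E$ is a fixed part. After removing $jF+(j-m)E$, we get a basis of $H^0(F,(rm-d_0(j-m))H)$.

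Put $y(u)=\min\{1,1-\frac{u-1}{\theta}\}$, and equip $[0,1+\theta]$ with the probability measure proportional to $y(u)^{n-1}du$. Let $b$, $c$, $c'$ be the mean values of $u$, $y(u)$, $\max\{0,u-1\}$, respectively. Setting $u=\frac jm$ and letting $m\to\infty$, we get
$$
S_X(v)\leqslant b\,v(F)+c\,r\sigma(v)+c'v(E).
$$
Integration gives
$$
b=\frac{\frac n2+\theta+\frac{\theta^2}{n+1}}{n+\theta},\qquad c=1-\frac{\theta}{(n+1)(n+\theta)},\qquad c'=\theta(1-c).
$$
Thus $c'\leqslant1-c$, and $1-b-\frac{n-1}{2n}c=\frac{(1-\theta)(n+1+2\theta)}{2(n+1)(n+\theta)}\geqslant0$.
\end{proof}

\section{Special degenerations}
\label{section:degenerations}

Until the end of Section~\ref{section:proof}, we assume that $X$ is not K-stable. By \cite{LiXu,Fujita}, there is a prime divisor $\mathbf{G}$ over $X$ that induces a special test configuration and has $\beta(\mathbf{G})\leqslant0$. We use Zhuang's description of such divisors \cite[Theorem~4.12]{Xu}: there is an effective $\mathbb{Q}$-divisor $\Delta\sim_{\mathbb{Q}}-tK_X$ with $0<t<1$ such that $(X,\Delta)$ is log canonical and $\mathbf{G}$ is its only log canonical place.

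Let $v=Q\ord_{\mathbf{G}}$, where $Q$ is a positive integer to be chosen below. Let $F$ be a fiber that meets the center of $v$. We keep the notation of Section~\ref{section:pencils}, and we put
$$
a=A_X(v),\qquad w=v(F),\qquad \lambda_0=\frac{a-w}{r}.
$$
Then $\lambda_0\geqslant0$ by Corollary~\ref{corollary:lc}. Let $\Omega$ be a generator of the canonical module of $R$ that is homogeneous of degree $\iota$, and let $\Omega_B$ be its residue along $f_0=\cdots=f_k=0$. Set
$$
\cB=\bigoplus_{m\geqslant0}\bigoplus_{p\in\mathbb{Z}}z^{-p}\big\{s\in B_m\ \big|\ v(s)\geqslant p\big\}\subset B[z^{\pm1}],\qquad \oB=\cB/(z).
$$
We call $m$ the \emph{degree} and $p$ the \emph{weight}. Thus $z$ has weight $-1$, and $\oB$ is a domain with non-negative weights.

\begin{lemma}
\label{lemma:klt}
The algebra $\cB$ is finitely generated, its canonical module is generated by $z^{-a}\Omega_B\wedge dz$, and $\Spec\oB$ is normal and klt. If $s\in\oB$ is a nonzero element of weight zero, then $\oB[s^{-1}]$ has no nonzero derivation of weight less than $-a$.
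\end{lemma}

\begin{proof}
The divisor $\mathbf{G}$ appears on a model of $X$ of Fano type, so $\cB$ is finitely generated by \cite{BCHM}. It is normal, since $v$ is a valuation. Consider the birational morphism $\Spec\cB\to\Spec B[z]$. The divisor $\Spec\oB$ corresponds to the monomial combination of $v$ and $\ord_z$ with coefficients $(1,1)$. Its log discrepancy is $a+1$, which gives the generator of the canonical module.

Write $\Delta|_{X^\circ}=\frac1l\dv(g)$ with $g\in B$ homogeneous, so that $v(g)=la$. Since $t<1$, the cone $(\Spec B,\frac1l\dv(g))$ is log canonical, and its only log canonical place is the one induced by $\mathbf{G}$. Hence $(\Spec B[z],\dv(z)+\frac1l\dv(g))$ is log canonical, and its log canonical places are the monomial combinations of $v$ and $\ord_z$. Its crepant pull-back is
$$
\Big(\Spec\cB,\ \dv(z)+\tfrac1l\dv(z^{-la}g)\Big).
$$
A combination with coefficients $(\alpha_1,\alpha_2)$ takes the value $la(\alpha_1-\alpha_2)$ on $z^{-la}g$. So if it has a center on $\Spec\cB$ and $\alpha_1\ne\alpha_2$, then this center lies in $\dv(z^{-la}g)$. Thus $(\Spec\cB,\dv(z))$ is plt, and $\Spec\oB$ is normal and klt.

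Let $W=\Spec\oB[s^{-1}]$. Its canonical module has a generator of weight $a$. Contracting this generator with a nonzero derivation of weight $p$, we get a nonzero reflexive differential form $\eta$ of weight $a+p$. On a klt variety, such forms extend regularly to a resolution $\widetilde W$ by \cite[Theorem~1.4]{GKKP}. The weights are non-negative, so the $\mathbb{G}_m$-action extends to a morphism $\Aff^1\times W\to W$. By properness, it lifts to $\widetilde W$ at the generic point of $\{0\}\times W$. The pull-back of $\eta$ to $\{\zeta\}\times W$ is $\zeta^{a+p}\eta$, and it is regular at $\zeta=0$. Hence $a+p\geqslant0$.
\end{proof}

Choose homogeneous elements $g_1=\tau,g_2,\ldots,g_q$ of $B$ such that the elements $z^{-v(g_l)}g_l$ generate $\cB$ over $\CC[z]$. Give a variable $T_l$ the degree of $g_l$ and the weight $v(g_l)$. The relations among these generators are generated by finitely many polynomials
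$$
z^{-\gamma_j}\rho_j\big(z^{v(g_1)}T_1,\ldots,z^{v(g_q)}T_q\big),
$$
where $\rho_j\in\CC[T_1,\ldots,T_q]$ is homogeneous with respect to the degree, and its monomials have weight at least $\gamma_j$. Passing from $\ord_{\mathbf{G}}$ to $Q\ord_{\mathbf{G}}$ adjoins a $Q$-th root of $z$. This keeps $g_l$ and $\rho_j$ and multiplies all weights by $Q$. We take $Q$ divisible by $r$ and by all positive integers up to $\max_j\deg\rho_j$. Then $a$, $w$, $v(g_l)$, $\gamma_j$ are divisible by $Q$, and $\lambda_0$ is an integer.

For an integer $\lambda\geqslant\lambda_0$, put
$$
t_i=w+d_i\lambda\qquad(0\leqslant i\leqslant k).
$$
Note that $t_i\geqslant w+r\lambda\geqslant a>0$. Give a variable $Y_i$ the degree $d_i$ and the weight $t_i$. We say that $\lambda$ is \emph{admissible} if the $g_l$ have homogeneous lifts $\tilde g_l\in R$ such that, for every $j$,
\begin{equation}
\label{equation:admissible}
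\rho_j(\tilde g_1,\ldots,\tilde g_q)=P_j(f_0,\ldots,f_k,\tilde g_1,\ldots,\tilde g_q),
\end{equation}
where $P_j$ is a polynomial in the ideal $(Y_0,\ldots,Y_k)$ of $\CC[Y,T]$ whose monomials have degree $\deg\rho_j$ and weight at least $\gamma_j$. Every large $\lambda$ is admissible.

For an admissible $\lambda$, set $y_i=z^{-t_i}f_i$, write $(y)$ for the ideal $(y_0,\ldots,y_k)$, and put
$$
\cR=\CC\big[z,\ y_0,\ldots,y_k,\ z^{-v(g_1)}\tilde g_1,\ldots,z^{-v(g_q)}\tilde g_q\big]\subset R[z^{\pm1}],\qquad\oR=\cR/(z).
$$
The elements $f_i$ and $\tilde g_l$ generate $R$, so $R[z]\subset\cR$.

\begin{lemma}
\label{lemma:extension}
One has $\cR/(y)=\cB$, and the associated graded ring of $\oR$ with respect to $(y)$ is $\oB[Y_0,\ldots,Y_k]$. The rings $\cR$ and $\oR$ are normal domains, and each $\oR/(y_i)$ is a domain. The canonical module of $\cR$ is generated by
$$
\omega=z^{-a-\sum t_i}\,\Omega\wedge dz.
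$$
\end{lemma}

\begin{proof}
Restriction to $X^\circ$ gives a surjection $\cR/(y)\to\cB$. It is injective, because by \eqref{equation:admissible} the defining relations of $\cB$ hold in $\cR/(y)$.

The surjection $\cB[Y]\to\mathrm{gr}_{(y)}\cR$ becomes an isomorphism after inverting $z$, since $f_0,\ldots,f_k$ is a regular sequence in $R$. As $\cB[Y]$ has no $z$-torsion, it is an isomorphism. In particular, the rings $\cR/(y)^l$ have no $z$-torsion, so $\mathrm{gr}_{(y)}\oR=\oB[Y]$. The $(y)$-adic filtration is finite in each degree. Hence $\oR$ and $\oR/(y_i)$ are domains.

The variety $\Spec\oR$ is normal along $\Spec\oB$, which is normal and cut out by a regular sequence. The non-normal locus is defined by a homogeneous ideal, and the $y_i$ have positive degrees. So this locus would meet $\Spec\oB$ if it were not empty. Thus $\oR$ is normal, and so is $\cR$.

The form $\Omega\wedge dz$ generates the canonical module away from the prime divisor $\{z=0\}$. So $z^{-p}\Omega\wedge dz$ is a generator for some $p$. Its residue along $y_0=\cdots=y_k=0$ is $\pm z^{-p+\sum t_i}\Omega_B\wedge dz$. Now Lemma~\ref{lemma:klt} gives $p=a+\sum t_i$.
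\end{proof}

Let $u_0$ be the order of vanishing along the divisor $\Spec\oR\subset\Spec\cR$. By Lemma~\ref{lemma:extension}, every nonzero $s\in B_m$ has a lift $\tilde s\in R_m$ with $u_0(\tilde s)=v(s)$, and no lift has a larger value. Moreover, $u_0(f_i)=t_i>0$. So $u_0$ and $v$ have the same center on $M$.

\section{Vector fields}
\label{section:fields}

In this section we prove that $\lambda_0$ is admissible. Fix an admissible integer $\lambda>\lambda_0$, and put
$$
\epsilon=r\lambda+w-a\geqslant1.
$$

A \emph{chart} is an affine open set $U\subset M$ together with a generator $e$ of $\cO_U(H)$ and functions $x_1,\ldots,x_n$ such that $\varphi_0,\ldots,\varphi_k,x_1,\ldots,x_n$ are \'etale coordinates on $U$, where $\varphi_j=f_j/e^{d_j}$. Since $X$ is smooth, every point of $X^\circ$ lies in a chart. The part of $\Spec R$ over $U$ is $\Spec\cO(U)[e^{\pm1}]$, and it has \'etale coordinates
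$$
f_0,\ldots,f_k,\ x_1,\ldots,x_n,\ e.
$$
Let $\partial_i^U$ be the derivative with respect to $f_i$ in these coordinates, extended by $\partial_i^U(z)=0$.

Fix a chart $U_0$ that contains the generic point of the center of $v$. We may assume that $U_0=\{s\ne0\}$ for some homogeneous $s\in R$ of positive degree. Then the image of $s$ in $\oB$ is nonzero and has weight zero.

\begin{lemma}
\label{lemma:local}
The derivation $z^{t_i}\partial_i^{U_0}$ preserves $\cR[s^{-1}]$.
\end{lemma}

\begin{proof}
Let $p$ be the least integer such that $z^p\partial_i^{U_0}$ preserves this finitely generated algebra. Since $\partial_i^{U_0}(y_i)=z^{-t_i}$, we have $p\geqslant t_i$. Modulo $z$, we get a nonzero derivation $D$ of $\oR[s^{-1}]$ of weight $-p$.

Suppose that $p>t_i$. Then $D(y_j)=0$ for all $j$. By Krull's intersection theorem, there is a largest $l\geqslant0$ such that the image of $D$ lies in $(y)^l$. So $D$ induces a nonzero derivation from $\oB[s^{-1}]$ to $(y)^l/(y)^{l+1}$. By Lemma~\ref{lemma:extension}, this module is free with a basis of monomials in $y_0,\ldots,y_k$. The coefficient of one of these monomials is a nonzero derivation of $\oB[s^{-1}]$ of weight at most $-p<-a$. This contradicts Lemma~\ref{lemma:klt}.
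\end{proof}

Reducing modulo $z$, we get commuting derivations $D_0,\ldots,D_k$ of $\oR[s^{-1}]$ with $D_i(y_j)=\delta_{ij}$. The derivation $D_i$ has degree $-d_i$ and weight $-t_i$.

\begin{lemma}
\label{lemma:global}
Each $D_i$ preserves $\oR$.
\end{lemma}

\begin{proof}
Fix $i$ and $h\in\cR$, and let $\bar h\in\oR$ be the image of $h$. Since $\oR$ is normal, it is enough to show that $D_i(\bar h)$ is regular along every prime divisor $\Gamma\subset\Spec\oR$ on which $s$ vanishes. The divisors $\{y_j=0\}$ are prime and contain $\Spec\oB$, so $s$ does not vanish on them. Hence all $y_j$ are units in the local ring $\cO$ of $\Spec\cR$ at the generic point of $\Gamma$. This ring is regular of dimension two, because $\cO/(z)$ is a discrete valuation ring.

\emph{Step 1: a surface.} Let $Z\to\Spec\cO$ be a composition of blow ups of closed points such that the rational map $Z\dashrightarrow M$ is a morphism. It exists because $\tau\in\cO$ and $V$ is projective. We identify prime divisors on $Z$ with their valuations. The local generators $e$ of $\cO_M(H)$ are rational functions on $\Spec R$, and they define a Cartier divisor $\Psi$ on $Z$. This divisor is supported on $\dv(z)$, and it does not contain $u_0$, since $u_0(s)=0$. Put
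$$
\Lambda=\lambda\dv(z)-\Psi,
$$
and let $\ell(u)$ be the coefficient of a prime divisor $u$ in $\Lambda$. Then $\ell(u_0)=\lambda>0$.

The support of $\dv(z)$ has simple normal crossings. Blowing up a node produces a curve whose coefficient in $\Lambda$ is the sum of the two adjacent coefficients. So, by the Euclidean algorithm, we may assume that no component with $\ell>0$ meets a component with $\ell<0$.

Let $u$ be a component of $\dv(z)$, and let $e$ generate $\cO_M(H)$ at the center of $u$. Since $u(y_j)=0$, we have
\begin{equation}
\label{equation:orders}
u\big(f_j/e^{d_j}\big)=w\,u(z)+d_j\ell(u),\qquad u\big(z^{-a}e^r\big)=(\epsilon-w)u(z)-r\ell(u).
\end{equation}
In particular, the components with $\ell>0$ are mapped into $X^\circ$.

\emph{Step 2: two estimates.} For a chart $U$, put $\xi^U=f_i\partial_i^U$. We claim the following for every component $u$ of $\dv(z)$.
\begin{itemize}
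\item[(A)] If $\ell(u)\geqslant0$ and the generic point of $u$ is mapped into two charts $U$ and $U'$, then the form $(\xi^U-\xi^{U'})(h)\,\omega/z$ is regular along $u$.
\item[(B)] If $\ell(u)=0$ and the generic point of $u$ is mapped into a chart $U$, then the form $\xi^U(h)\,\omega/z$ is regular along $u$.
\end{itemize}
To prove this, set
$$
\Theta=\frac{df_0}{f_0}\wedge\cdots\wedge\frac{df_k}{f_k}\wedge dx_1\wedge\cdots\wedge dx_n\wedge\frac{de}{e}\wedge\frac{dz}{z}.
$$
The form $\Omega$ has degree $r+\sum d_j$. So, up to a unit of $\cO(U)$, we have $\omega/z=z^{-a}e^ry_0\cdots y_k\,\Theta$. Thus, up to a unit, every vector field $\xi$ satisfies
\begin{equation}
\label{equation:contraction}
\xi(h)\,\omega/z=z^{-a}e^r\,y_0\cdots y_k\ dh\wedge(\xi\,\lrcorner\,\Theta).
\end{equation}
Recall that a top form has at most a simple pole along $u$ if it is a wedge product of forms $dg/g$ with $g$ arbitrary and forms $dg$ with $u(g)\geqslant0$.

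The field $\partial_i^U-\partial_i^{U'}$ has degree $-d_i$ and kills $f_0,\ldots,f_k,z$. Hence $\xi^U-\xi^{U'}$ is $\varphi_i$ times an $\cO(U\cap U')$-linear combination of $\partial/\partial x_1,\ldots,\partial/\partial x_n$ and $e\,\partial/\partial e$. By \eqref{equation:orders} and \eqref{equation:contraction}, the order along $u$ of the form in (A) is at least
$$
u(z^{-a}e^r)+u(\varphi_i)-1=\epsilon\,u(z)+(d_i-r)\ell(u)-1\geqslant0.
$$
This proves (A).

For (B), note that $\xi^U\lrcorner\,\Theta$ is obtained from $\Theta$, up to sign, by deleting $df_i/f_i$. By \eqref{equation:orders} and \eqref{equation:contraction}, it suffices to show that $dh\wedge(\xi^U\lrcorner\,\Theta)$ has order at least $w\,u(z)-1$. This is clear if $w=0$. If $w>0$, then $u(\varphi_j)=w\,u(z)>0$ for all $j$, so the center of $u$ lies in $X^\circ$.

The functions $x_1,\ldots,x_n$ define a map $U\to\Aff^n$ that is \'etale on $U\cap X^\circ$. So $U\times_{\Aff^n}(U\cap X^\circ)$ is an \'etale neighborhood of the diagonal copy of $U\cap X^\circ$, and the second projection $\varrho$ is a retraction onto this copy. Lift $u$ to a valuation centered on the diagonal. This does not change the orders of forms. Near the diagonal, $\varrho^*\tau-\tau$ lies in the ideal $(\varphi_0,\ldots,\varphi_k)$. Also $u(\tau)\geqslant w\,u(z)$, since $z^{-w}\tau\in\cR$. Hence
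$$
u(\varrho^*\tau)\geqslant w\,u(z).
$$
The pair $(X,F)$ is log canonical by Corollary~\ref{corollary:lc}. So, locally on a log resolution of this pair, the form $dx_1\wedge\cdots\wedge dx_n/\tau$ is a regular function times a wedge product of forms $dg/g$. Pull this back by $\varrho$. We see that $dx_1\wedge\cdots\wedge dx_n$ is a function of order at least $w\,u(z)$ times such a wedge product. This proves (B).

\emph{Step 3: gluing.} For every closed point $P\in Z$, choose a neighborhood $Z_P$ that meets only those components of $\dv(z)$ that pass through $P$. If $P$ lies on a component with $\ell>0$, then its image is in $X^\circ$. In this case, choose a chart $U$ containing this image, shrink $Z_P$ so that it is mapped into $U$, and put $h_P=\xi^U(h)$. For every other $P$, put $h_P=0$.

In the first case, all components meeting $Z_P$ have $\ell\geqslant0$. In the second case, they all have $\ell\leqslant0$. Moreover, $h_P$ is regular on $Z_P$ away from $\dv(z)$, because $\xi^U$ is a regular vector field over $U$. So (A) and (B) show that the forms $(h_P-h_{P'})\,\omega/z$ are regular on $Z_P\cap Z_{P'}$. They form a \v{C}ech cocycle with values in $\omega_Z$.

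Since $Z$ is obtained from $\Spec\cO$ by blowing up points, we have $H^1(Z,\omega_Z)=0$. So there are rational functions $h'_P$ such that $h'_P\,\omega$ is regular on $Z_P$ and
$$
h^\sharp=h_P-zh'_P
$$
does not depend on $P$. The function $h'_P$ is regular along every non-exceptional prime divisor of $Z_P$. The same is true for $h_P$. Indeed, only $u_0$ has to be checked, and there (A) shows that $h_P-\xi^{U_0}(h)$ vanishes, while
$$
\xi^{U_0}(h)=y_i\,z^{t_i}\partial_i^{U_0}(h)
$$
is regular by Lemma~\ref{lemma:local}. Hence $h^\sharp\in\cO$ by normality, and the image of $h^\sharp$ in $\cO/(z)$ is $y_iD_i(\bar h)$. As $y_i$ is a unit, $D_i(\bar h)$ is regular along $\Gamma$.
\end{proof}

\begin{corollary}
\label{corollary:admissible}
The integer $\lambda_0$ is admissible.
\end{corollary}

\begin{proof}
By descending induction, it is enough to show that $\lambda-1$ is admissible. The derivations $D_i$ of $\oR$ have negative degrees, so they are locally nilpotent. They commute, and $D_i(y_j)=\delta_{ij}$. By Taylor's formula, $\oR=K[y_0,\ldots,y_k]$ is a polynomial ring over their common kernel $K$. This kernel is a bigraded subalgebra that is mapped isomorphically onto $\oB$.

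Subtracting bihomogeneous elements of $(y)\subset\cR$, we change the lifts $\tilde g_l$ so that the images of $z^{-v(g_l)}\tilde g_l$ in $\oR$ lie in $K$. Together with $z$ and the $y_i$, the new elements still generate $\cR$, by induction on the degree.

Now $z^{-\gamma_j}\rho_j(\tilde g_1,\ldots,\tilde g_q)$ vanishes in $\cB$. Its image in $\oR$ lies in $K$, so this image vanishes too. Since $\cB=\cR/(y)$ has no $z$-torsion, the element lies in $z\cdot(y)$. Thus \eqref{equation:admissible} holds with polynomials $P_j$ whose monomials have weight strictly larger than $\gamma_j$.

Let $Y^\nu T^{\nu'}$ be such a monomial, and put $d=\sum\nu_id_i$. Then $1\leqslant d\leqslant\deg\rho_j$, so $d$ divides $Q$. The weight of the monomial is $d\lambda$ plus a multiple of $Q$. So it exceeds $\gamma_j$ by a positive multiple of $d$. Replacing $\lambda$ by $\lambda-1$ lowers this weight by $d$. Hence $\lambda-1$ is admissible.
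\end{proof}

\section{The proof}
\label{section:proof}

We now take $\lambda=\lambda_0$ and use the K-semistability of $V$.

\begin{lemma}
\label{lemma:sigma}
One has $r\sigma(v)\leqslant a-w+\kappa w$.
\end{lemma}

\begin{proof}
For every $l$, choose a basis of $H^0(F,lH)$ that attains the maximum in the definition of $\sigma(v)$. Lift each of its elements $\bar s$ to $\tilde s\in R_l$ with $u_0(\tilde s)=\bar v(\bar s)$. Consider all products $f_0^{\nu_0}\cdots f_k^{\nu_k}\tilde s$ of degree $m$. Their restrictions to $\{0\}\times V$ form a basis of $H^0(V,mH)$, because $f,f_1,\ldots,f_k$ is a regular sequence. Let $G_m$ be the sum of their divisors on $M$, divided by $m\,h^0(V,mH)$.

As $m\to\infty$, the points $(d_0\nu_0/m,\ldots,d_k\nu_k/m)$ become distributed on the standard simplex with density proportional to $(1-\sum\zeta_i)^{n-1}$. For this measure, each coordinate $\zeta_i$ has mean $\frac1{N+1}$, and $1-\sum\zeta_i$ has mean $\frac n{N+1}$. Therefore
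$$
\lim_{m\to\infty}u_0(G_m)=\frac1{N+1}\Bigg(\sum_{i=0}^k\frac{t_i}{d_i}+n\sigma(v)\Bigg).
$$

Fix a positive $\iota'<\iota$. The restriction of $G_m$ to $\{0\}\times V$ is a basis type divisor for $H$. Since $V$ is K-semistable, its log canonical threshold exceeds $\iota'$ for $m\gg0$, see \cite{BJ}. By inversion of adjunction, the pair $(M,\dv(\tau)+\iota'G_m)$ is log canonical near $\{0\}\times V$. In particular, it is log canonical at the generic point of the center of $u_0$.

Pull this pair back to the part of $\Spec R[z]$ over $U_0$, and add $\dv(z)$. The result is log canonical at the generic point of the center of $u_0$. By Lemma~\ref{lemma:extension}, the log discrepancy of $u_0$ with respect to $(\Spec R[z],\dv(z))$ is $a+\sum t_i$. So $w+\iota'u_0(G_m)\leqslant a+\sum t_i$. Passing to the limit, and using $t_i=w+d_i\lambda_0$ and $a-w=r\lambda_0$, we get
$$
\frac{\iota}{N+1}\Bigg((k+1)\lambda_0+w\sum_{i=0}^k\frac1{d_i}+n\sigma(v)\Bigg)\leqslant\iota\lambda_0+(k+1)w.
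$$
Since $N=n+k$, this says that $r\sigma(v)\leqslant r\lambda_0+\kappa w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:general}]
Suppose that $\kappa\leqslant\frac{n-1}{2n}$. Then $b+c\kappa\leqslant1$. Since $\beta(v)\leqslant0$, Lemmas~\ref{lemma:S} and~\ref{lemma:sigma} give
$$
a\leqslant S_X(v)\leqslant(b+c\kappa)w+c(a-w)+(1-c)v(E)\leqslant a-(1-c)\big(a-w-v(E)\big).
$$
The pair $(X,E+F)$ is log canonical and $c<1$, so $a=w+v(E)$. Thus one of the two cases of Corollary~\ref{corollary:lc} holds, and we apply Lemma~\ref{lemma:S} again. In the first case,
$$
S_X(v)\leqslant bw+\Big(1-c+\frac cn\Big)v(E)<w+v(E)=a.
$$
In the second case, $a=w$, and $n\geqslant3$ gives
$$
S_X(v)\leqslant\Big(b+\frac{n-1}{n^2}c\Big)w<\Big(b+\frac{n-1}{2n}c\Big)w\leqslant a.
$$
Both inequalities contradict $\beta(v)\leqslant0$. Hence $X$ is K-stable.
\end{proof}

\section{Families \textnumero2.1, \textnumero2.3, \textnumero2.4, \textnumero2.5, \textnumero2.7 and their analogues}
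\label{section:families}

Rational homogeneous spaces are K-semistable, and so are the smooth del Pezzo threefolds $V_1,\ldots,V_5$, see \cite{Book}. For $n=3$, Main Theorem therefore covers the five families in the table of the introduction, with no condition on the fibers in the family \textnumero2.5. It also covers the families \textnumero2.10, \textnumero2.14, \textnumero2.25, \textnumero3.7, \textnumero4.1. For these, $\mu=\frac12$ and $V$ is $V_4$, $V_5$, $\PP^3$, the flag threefold, and $\PP^1\times\PP^1\times\PP^1$, respectively.

In higher dimensions, we obtain the following.

\begin{corollary}
\label{corollary:examples}
Let $V$ be a smooth variety of dimension $n\geqslant3$, and let $X$ be its blow up along a smooth complete intersection of two divisors in $|dH|$. Then $X$ is K-stable, and so has a K\"ahler--Einstein metric, in each of the following cases:
\begin{enumerate}
\item $V$ is a rational homogeneous space, $-K_V\sim\iota H$, and $\frac\iota2\leqslant d<\iota$;
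\item $V$ is a complete intersection in a projective space, $H$ is a hyperplane section, and $-K_V\sim(d+1)H$ with $d\geqslant1$;
\item $V$ is a double cover of $\PP^n$ branched over a hypersurface of degree $2n-2$, the divisor $H$ is the pull-back of a hyperplane, and $d=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (2) is Auxiliary Theorem with $r=1$. The other two follow from Main Theorem, since the double cover in (3) is K-semistable by \cite[Theorem~1.2]{AZ}.
\end{proof}

\end{document}
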